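\documentclass[reqno,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{ass}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof that a Single Measurement Determines\\ a Variable Order in Subdiffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hong, Jin and Kian proved that the boundary flux produced by one explicit excitation determines the variable order of a subdiffusion equation, provided that the order differs from a background by finitely many, possibly overlapping, spherical inclusions. We give a short and self-contained proof of their theorem, for Lipschitz domains in every dimension $d\ge2$. We test the equation against complex exponentials chosen so that each ball contributes a positive weight times a pure oscillation. An average then shows that these contributions cannot cancel. The proof needs no special functions and no analytic continuation on the sphere. It also applies to arbitrary finite combinations of balls and polytopes, and so removes the conditions on vertices from the known results for polygonal inclusions.
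\end{abstract}

\section{Introduction}

This paper concerns the recovery of a space-dependent order in a subdiffusion equation. Let $\Om\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain. Given an order $\alpha:\Om\to(0,1)$ and a boundary excitation $g$, let $U$ solve
\begin{equation}\label{eq:ibvp}
\left\{
\begin{aligned}
\p_t^{\alpha(x)}U-\Delta U&=0,\quad\mbox{in }(0,\infty)\times\Om,\\
U&=g,\quad\mbox{on }(0,\infty)\times\p\Om,\\
U(0,\cdot)&=0,\quad\mbox{in }\Om,
\end{aligned}\right.
\end{equation}
where the time derivative is that of Caputo:
$$\p_t^{\alpha(x)}U(t,x)=\frac{1}{\Gamma(1-\alpha(x))}\int_0^t(t-t')^{-\alpha(x)}\p_{t'}U(t',x)\dd t'.$$
Such equations model media whose parts trap diffusing particles to different degrees \cite{CGS}. The question is the following.
\begin{itemize}
\item[{\bfseries (IP):}] For one fixed excitation $g$, does the flux $\p_\nu U$ on $I\times\p\Om$ determine $\alpha$? Here $I\subset(0,\infty)$ is only required to accumulate at a positive time.
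\end{itemize}

The identification of constant orders is surveyed in \cite{JR,LLY}. For variable orders, Kian, Soccorsi and Yamamoto \cite{KSY} obtained uniqueness from infinitely many excitations, and Ikehata and Kian \cite{IK} extracted information on $\alpha$ by the enclosure method. Hong, Jin and Kian first solved single-measurement problems for candidates that satisfy a monotonicity condition \cite{HJK1,HJK2}. In \cite{HJK} they dispensed with monotonicity, both for spherical inclusions and for polygonal inclusions subject to conditions on their vertices. Our aim is to simplify the proof of the main result, \cite[Theorem 2.1]{HJK}, of which we know no other proof.

We keep the starting point of \cite{HJK}. For $g=t^ke^{x\cdot\omega_0}$, the Laplace transform of $U$ at $p=1$ is explicit and independent of $\alpha$. Comparing two orders with the same flux near $p=1$ leads to
\begin{equation}\label{eq:intro}
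\int_\Om(\alpha^1-\alpha^2)\,e^{x\cdot\xi}\dd x=0
\end{equation}
for $\xi$ on the unit sphere centered at $\omega_0$. In \cite{HJK} this identity is derived from a differentiability theorem for the flux, and is then continued holomorphically in hyperspherical coordinates. The integral over each ball is evaluated as a Bessel function, and complex Bessel asymptotics in a generic direction single out one dominant ball.

Our proof differs in two ways. First, Green's formula gives \eqref{eq:intro} directly for complex $\xi$, so nothing has to be continued. Second, we let $\xi$ tend to infinity with its real part parallel to $\omega_0$. Then $\xi\cdot\xi$ is positive, and the integral over a ball centered at the origin equals the integral of a \emph{positive} function, whose growth is evident. Several balls may now dominate at once. However, they oscillate with different frequencies, and an average separates them.

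The individual tools are classical. Complex exponentials were used for inverse source problems by Ikehata \cite{Ik}, among others. Isolating the terms of largest growth and then using almost periodicity is a standard way to handle exponential sums. It appears in Kolountzakis and Spyridakis \cite[Lemma 2.3]{KS}, and Jiang, Liu, Ni and Zhang \cite{JLNZ} use a similar separation of growth and oscillation for polygonal cylinders. Our treatment of polytopes is close to the work of Engel \cite{En}, Machado and Robins \cite{MR} and \cite{KS} on the zeros of Fourier--Laplace transforms; see Section \ref{sec:main:poly}.

Section \ref{sec:main} states the results. Section \ref{sec:prelim} solves the direct problem and proves \eqref{eq:intro}. Section \ref{sec:balls} completes the proof of the main theorem, and Section \ref{sec:poly} adds polytopes. No result of \cite{HJK} is used in the proofs. We write $\xi\cdot\zeta=\sum_j\xi_j\zeta_j$ for $\xi,\zeta\in\C^d$, without conjugation. The open ball of radius $r$ about $x$ is $B_r(x)$, and $\one_E$ is the characteristic function of $E$.

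\section{Main results and discussions}\label{sec:main}

The excitation and the observation times are those of \cite{HJK}.

\begin{ass}\label{ass:data}
The excitation is $g(t,x)=t^ke^{x\cdot\omega_0}$, with an integer $k\ge2$ and a unit vector $\omega_0\in\R^d$. The set $I\subset(0,\infty)$ has an accumulation point in $(0,\infty)$.
\end{ass}

By an \emph{order} we mean any measurable function $\alpha:\Om\to(0,1)$. The additional condition $\operatorname{ess\,sup}\alpha<2\operatorname{ess\,inf}\alpha$ of \cite{HJK} will not be needed. Given two orders $\alpha^1$ and $\alpha^2$, we denote by $U^1$ and $U^2$ the corresponding solutions of \eqref{eq:ibvp} (see Definition \ref{def:sol}). They have the same data if
\begin{equation}\label{eq:data}
\p_\nu U^1(t,\cdot)=\p_\nu U^2(t,\cdot)\quad\mbox{in }H^{-\frac12}(\p\Om),\quad\forall t\in I.
\end{equation}

\subsection{Spherical inclusions}

The main theorem is \cite[Theorem 2.1]{HJK}.

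\begin{theorem}\label{thm:balls}
Let Assumption \ref{ass:data} hold. Suppose that the orders $\alpha^1$ and $\alpha^2$ have the form
$$\alpha^i=\alpha_{\rm in}+\sum_{j=1}^{N^i}\alpha^i_j\one_{B_{r^i_j}(x^i_j)},\quad i=1,2,$$
with a common measurable function $\alpha_{\rm in}$, real constants $\alpha^i_j$ and balls $B_{r^i_j}(x^i_j)\subset\Om$. Then \eqref{eq:data} implies $\alpha^1=\alpha^2$ in $\Om$.
\end{theorem}

The number of balls, their centers, their radii and their amplitudes are all unknown. The balls may intersect or be concentric, and no inequality between $\alpha^1$ and $\alpha^2$ is assumed.

\subsection{Polygonal inclusions}\label{sec:main:poly}

A \emph{convex polytope} is the interior of the convex hull of a finite subset of $\R^d$ that lies in no hyperplane.

\begin{theorem}\label{thm:poly}
Let Assumption \ref{ass:data} hold. Suppose that $\alpha^1$ and $\alpha^2$ are orders whose difference equals, almost everywhere, a finite linear combination of characteristic functions of balls and convex polytopes contained in $\Om$. Then \eqref{eq:data} implies $\alpha^1=\alpha^2$ almost everywhere in $\Om$.
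\end{theorem}

Since polyhedra can be triangulated, this contains Theorems 2.2, 5.1 and 5.2 of \cite{HJK}. It also shows that the conditions on vertices in Assumptions 2.4, 5.2 and 5.3 of that paper can be dropped. The next statement is \cite[Theorem 2.3]{HJK} when $d=2$.

\begin{corollary}\label{cor:convex}
Let Assumption \ref{ass:data} hold, and let $\alpha^i=\alpha_{\rm in}+\alpha^i_{\rm c}\one_{D^i}$, $i=1,2$, be orders, with constants $\alpha^i_{\rm c}$ and convex polytopes $D^i\subset\Om$. Then \eqref{eq:data} implies $\alpha^1_{\rm c}=\alpha^2_{\rm c}$, and also $D^1=D^2$ if this constant is not zero.
\end{corollary}

When only polytopes are present, the principle behind Theorem \ref{thm:poly} is known. Engel \cite{En} showed that a finite union of convex polytopes is determined by its Fourier transform on a sphere. Kolountzakis and Spyridakis, simplifying \cite{MR}, showed that the Fourier--Laplace transform of such a union vanishes on no complex sphere of nonzero radius; in the plane they also allow piecewise constant weights \cite[Theorem 1.1 and Remark 2.1]{KS}. The use of an expansion over vertices with homogeneous rational coefficients comes from these works. What we add is the application to \textbf{(IP)}, and one argument that treats polytopes and balls together.

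\section{Preliminary results}\label{sec:prelim}

Let $H_\Delta(\Om)$ be the space of complex-valued $v\in H^1(\Om)$ with $\Delta v\in L^2(\Om)$, under the norm $\|v\|_{H^1(\Om)}+\|\Delta v\|_{L^2(\Om)}$. The normal derivative is the bounded map $\p_\nu:H_\Delta(\Om)\to H^{-\frac12}(\p\Om)$ given by
\begin{equation}\label{eq:green}
\langle\p_\nu v,z\rangle=\int_\Om(\nabla v\cdot\nabla z+z\Delta v)\dd x,\quad\forall z\in H^1(\Om).
\end{equation}
Set $v_0(x)=e^{x\cdot\omega_0}$, so that $\Delta v_0=v_0$. The Laplace transform turns $\p_t^{\alpha(x)}$ into multiplication by $p^{\alpha(x)}$, and $t^k$ into $k!\,p^{-k-1}$. Hence \eqref{eq:ibvp} corresponds to the problems
\begin{equation}\label{eq:elliptic}
-\Delta u_p+p^{\alpha}u_p=0\quad\mbox{in }\Om,\qquad u_p=v_0\quad\mbox{on }\p\Om.
\end{equation}
As in \cite{KSY} and \cite[Section 3]{HJK}, the solution of \eqref{eq:ibvp} is obtained from these problems by Laplace inversion.

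\begin{definition}\label{def:sol}
A solution of \eqref{eq:ibvp} is a continuous map $U:(0,\infty)\to H_\Delta(\Om)$ such that, for every $p>0$, the integral $\int_0^\infty e^{-pt}U(t)\dd t$ converges absolutely and equals $k!\,p^{-k-1}u_p$, where $u_p$ solves \eqref{eq:elliptic}.
\end{definition}

The following facts are of a known type \cite{KSY,HJK}. We include a proof, by the usual contour integral, that is valid for Lipschitz domains and all orders.

\begin{theorem}\label{thm:direct}
Let $\alpha$ be an order and let Assumption \ref{ass:data} hold.
\begin{itemize}
\item[\rm(a)] For $p\in\C\setminus(-\infty,0]$, problem \eqref{eq:elliptic} has a unique solution $u_p\in H_\Delta(\Om)$. It is holomorphic in $p$, and $u_1=v_0$.
\item[\rm(b)] Problem \eqref{eq:ibvp} has a unique solution, and it is analytic as a map $(0,\infty)\to H_\Delta(\Om)$.
\end{itemize}
\end{theorem}

\begin{proof}
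(a) Let $\theta=\arg p\in(-\pi,\pi)$. The argument of $e^{-\ii\theta/2}p^{\alpha}$ is $(\alpha-\frac12)\theta\in(-\frac\pi2,\frac\pi2)$, so
$$\Re\Big(e^{-\ii\theta/2}\int_\Om\big(|\nabla w|^2+p^\alpha|w|^2\big)\dd x\Big)\ge\cos\tfrac\theta2\,\|\nabla w\|_{L^2(\Om)}^2,\quad\forall w\in H^1_0(\Om).$$
By the Poincar\'e inequality and the Lax--Milgram lemma, $-\Delta+p^\alpha:H^1_0(\Om)\to H^{-1}(\Om)$ has an inverse of norm at most $C/\cos\frac\theta2$. The unique solution of \eqref{eq:elliptic} is therefore
$$u_p=v_0+(-\Delta+p^\alpha)^{-1}\big[(1-p^\alpha)v_0\big].$$
In particular $u_1=v_0$. Since $p\mapsto p^\alpha\in L^\infty(\Om)$ is holomorphic, so are $u_p\in H^1(\Om)$ and $\Delta u_p=p^\alpha u_p\in L^2(\Om)$.

(b) Uniqueness follows from (a) and the injectivity of the Laplace transform. For existence, put $F(p)=k!\,p^{-k-1}u_p$ and $S_\varepsilon=\{p:|p|>\varepsilon,\ |\arg p|<\frac{3\pi}4\}$, with $\varepsilon>0$. The formulas above and $|p^\alpha|\le1+|p|$ give $\|u_p\|_{H_\Delta(\Om)}\le C(1+|p|)^2$ on $\overline{S_\varepsilon}$. As $k\ge2$, we get $\|F(p)\|_{H_\Delta(\Om)}\le C_\varepsilon|p|^{-1}$ there. Define
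$$U(t)=\frac1{2\pi\ii}\int_{\p S_\varepsilon}e^{pt}F(p)\dd p,$$
where the contour runs from $\infty e^{-3\pi\ii/4}$ to $\infty e^{3\pi\ii/4}$. The integral converges locally uniformly in the sector $|\arg t|<\frac\pi4$, so $U$ is holomorphic there. By Cauchy's theorem it does not depend on $\varepsilon$. Given $q>0$, take $\varepsilon<q$. Then $\|F(p)\|_{H_\Delta(\Om)}/(q-\Re p)=O(|p|^{-2})$ is integrable on $\p S_\varepsilon$. Hence $e^{-qt}U(t)$ is integrable, and Fubini's theorem and Cauchy's formula in $S_\varepsilon$ yield
$$\int_0^\infty e^{-qt}U(t)\dd t=\frac1{2\pi\ii}\int_{\p S_\varepsilon}\frac{F(p)}{q-p}\dd p=F(q).$$
Thus $U$ is a solution.
\end{proof}

For real $\xi$, the next identity is \cite[Lemma 3.3]{HJK}.

\begin{lemma}\label{lem:orth}
Let Assumption \ref{ass:data} hold, and let the orders $\alpha^1$ and $\alpha^2$ satisfy \eqref{eq:data}. Then
\begin{equation}\label{eq:orth}
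\int_\Om(\alpha^1-\alpha^2)\,e^{x\cdot\xi}\dd x=0\quad\mbox{for all }\xi\in\C^d\mbox{ with }\xi\cdot\xi=2\,\xi\cdot\omega_0.
\end{equation}
\end{lemma}

\begin{proof}
By analyticity, \eqref{eq:data} holds for all $t>0$. Taking Laplace transforms, we see that for $p>0$ the function $v=u^1_p-u^2_p\in H^1_0(\Om)$ satisfies $\p_\nu v=0$. Let $z=e^{x\cdot(\xi-\omega_0)}$. The condition on $\xi$ says that $\Delta z=z$. By \eqref{eq:green}, $\int_\Om z\Delta v\dd x=-\int_\Om\nabla v\cdot\nabla z\dd x=\int_\Om vz\dd x$, and so
$$0=\int_\Om(\Delta v-v)z\dd x=\int_\Om\big[(p^{\alpha^1}-1)u^1_p-(p^{\alpha^2}-1)u^2_p\big]z\dd x.$$
Divide by $p-1$ and let $p\to1$. Since $(p^{\alpha^i}-1)/(p-1)\to\alpha^i$ uniformly, $u^i_p\to v_0$ in $L^2(\Om)$, and $v_0z=e^{x\cdot\xi}$, the limit is \eqref{eq:orth}.
\end{proof}

We shall use \eqref{eq:orth} on a single curve. For a real unit vector $\eta\perp\omega_0$, let
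\begin{equation}\label{eq:curve}
\xi(\tau)=s\,\omega_0+\ii\tau\eta,\qquad s=s(\tau)=1+\sqrt{1+\tau^2},\qquad\tau>0.
\end{equation}
Then $\xi(\tau)\cdot\xi(\tau)=s^2-\tau^2=2s=2\,\xi(\tau)\cdot\omega_0$, so Lemma \ref{lem:orth} applies to $\xi(\tau)$.

\section{Spherical inclusions}\label{sec:balls}

\subsection{Proof of Theorem \ref{thm:balls}}

We need two elementary lemmas, which are proved in Section \ref{sec:lemmas}. For $r,\lambda>0$, put
$$\Phi_r(\lambda)=\int_{B_r(0)}e^{\lambda y_1}\dd y>0.$$

\begin{lemma}\label{lem:ball}
If $\xi\in\C^d$ and $\xi\cdot\xi=\lambda^2$ with $\lambda>0$, then $\int_{B_r(a)}e^{x\cdot\xi}\dd x=e^{a\cdot\xi}\,\Phi_r(\lambda)$. Moreover, $\log\Phi_r(\lambda)=(r+o(1))\lambda$ as $\lambda\to\infty$.
\end{lemma}

\begin{lemma}\label{lem:cancel}
Let $n\ge1$. For $1\le j\le n$, let $c_j\in\C\setminus\{0\}$ and $b_j\in\R$, and let $W_j$ be a positive function on $(0,\infty)$. Suppose that for each pair $j\ne l$, either $W_j/W_l$ tends to $0$ or $\infty$ as $\tau\to\infty$, or else $W_j\equiv W_l$ and $b_j\ne b_l$. Then a sum of the form
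$$\sum_{j=1}^n(c_j+o(1))\,W_j(\tau)\,e^{\ii b_j\tau}\qquad(\tau\to\infty)$$
cannot vanish for all large $\tau$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:balls}]
Collect equal balls and discard zero coefficients to write
$$\alpha^1-\alpha^2=\sum_{j=1}^Nc_j\one_{B_{r_j}(x_j)},$$
with distinct pairs $(x_j,r_j)$ and $c_j\ne0$. Suppose that $N\ge1$. The space $\omega_0^\perp$ has dimension at least one and is not a finite union of proper subspaces. Hence there is a unit vector $\eta\perp\omega_0$ such that
\begin{equation}\label{eq:eta}
x_j\ne x_l\ \mbox{ and }\ x_j\cdot\omega_0=x_l\cdot\omega_0\quad\Longrightarrow\quad x_j\cdot\eta\ne x_l\cdot\eta.
\end{equation}
On the curve \eqref{eq:curve}, Lemmas \ref{lem:orth} and \ref{lem:ball} give
\begin{equation}\label{eq:sum}
\sum_{j=1}^Nc_jW_j(\tau)\,e^{\ii\tau x_j\cdot\eta}=0,\qquad\mbox{where}\quad W_j(\tau)=e^{s\,x_j\cdot\omega_0}\,\Phi_{r_j}(\sqrt{2s}),
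\end{equation}
and
\begin{equation}\label{eq:growth}
\log W_j(\tau)=s\,x_j\cdot\omega_0+(r_j+o(1))\sqrt{2s}\quad\mbox{as }\tau\to\infty.
\end{equation}
Let $j\ne l$. If $(x_j\cdot\omega_0,r_j)\ne(x_l\cdot\omega_0,r_l)$, then $W_j/W_l$ tends to $0$ or $\infty$ by \eqref{eq:growth}. Otherwise $W_j\equiv W_l$ and $x_j\ne x_l$, so that $x_j\cdot\eta\ne x_l\cdot\eta$ by \eqref{eq:eta}. Thus \eqref{eq:sum} contradicts Lemma \ref{lem:cancel}. Therefore $N=0$, that is, $\alpha^1=\alpha^2$.
\end{proof}

\subsection{Proofs of Lemmas \ref{lem:ball} and \ref{lem:cancel}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:ball}]
By translation we may take $a=0$. The odd powers of $y\cdot\xi$ and of $y_1$ have integral zero over $B_r(0)$. For the even powers,
$$\int_{B_r(0)}(y\cdot\xi)^{2m}\dd y=(\xi\cdot\xi)^m\int_{B_r(0)}y_1^{2m}\dd y.$$
Indeed, this holds for real $\xi$ by rotation invariance, and both sides are polynomials in $\xi$. Summing the exponential series proves the first claim. The second follows from the bounds
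$$|B_r(0)\cap\{y_1>\rho\}|\,e^{\rho\lambda}\le\Phi_r(\lambda)\le|B_r(0)|\,e^{r\lambda},$$
which hold for every $\rho<r$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cancel}]
Number the terms so that $W_1$ has maximal growth, and let $J=\{j\ne1:W_j\equiv W_1\}$. Then $b_j\ne b_1$ for $j\in J$, and $W_j/W_1\to0$ for $j\notin J\cup\{1\}$. If the sum vanishes for large $\tau$, division by $W_1(\tau)e^{\ii b_1\tau}$ gives
$$c_1+\sum_{j\in J}c_je^{\ii(b_j-b_1)\tau}\longrightarrow0\quad\mbox{as }\tau\to\infty.$$
But the mean of the left-hand side over $[0,T]$ tends to $c_1\ne0$ as $T\to\infty$, a contradiction.
\end{proof}

\section{Polygonal inclusions}\label{sec:poly}

A polytope contributes further terms to \eqref{eq:sum}, one for each vertex, and Lemma \ref{lem:cancel} applies again.

\subsection{Proof of Theorem \ref{thm:poly}}

For a finite set $A\subset\R^d$, let
$$G_A=\{\xi\in\C^d:(a-b)\cdot\xi\ne0\mbox{ for all distinct }a,b\in A\},$$
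which is dense in $\C^d$. The next lemma is a weak form of Brion's formula \cite{Br}. The proof by the divergence theorem is standard; see, e.g., \cite{DLR}.

\begin{lemma}\label{lem:vertex}
Let $P$ be the convex hull of a nonempty subset of $A$. Let $m$ be its dimension and $\sigma$ the $m$-dimensional measure on $P$. Then
$$\int_Pe^{x\cdot\xi}\dd\sigma=\sum_{a\in A}e^{a\cdot\xi}R_a(\xi),\quad\forall\xi\in G_A,$$
where each $R_a$ is a rational function, possibly zero, that is homogeneous of degree $-m$ and whose denominator does not vanish on $G_A$.
\end{lemma}

\begin{proof}
This is clear for $m=0$. For $m\ge1$, let $e$ be the difference of two distinct vertices of $P$. The divergence theorem in the affine hull of $P$ gives
$$(e\cdot\xi)\int_Pe^{x\cdot\xi}\dd\sigma=\sum_Q(e\cdot\nu_Q)\int_Qe^{x\cdot\xi}\dd\sigma_Q,$$
where $Q$ runs over the facets of $P$ and $\nu_Q$ is the outer unit normal. Divide by $e\cdot\xi$ and use induction on $m$.
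\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Write $\alpha^1-\alpha^2=\sum_{j=1}^Nc_j\one_{B_{r_j}(x_j)}+\beta$ almost everywhere, where $N\ge0$, the balls are distinct, $c_j\ne0$, and $\beta$ is the part made of polytopes. Let $A$ consist of all the centers and all the vertices. By Lemma \ref{lem:vertex}, there is a set $V\subset A$ such that
\begin{equation}\label{eq:beta}
\int_\Om\beta\,e^{x\cdot\xi}\dd x=\sum_{a\in V}e^{a\cdot\xi}R_a(\xi),\quad\forall\xi\in G_A,
\end{equation}
with \emph{nonzero} rational functions $R_a$ as in that lemma, homogeneous of degree $-d$.

\smallskip
\noindent{\bf Step 1 (choice of $\eta$).} Take a real vector $y\in G_A$ with $y\cdot\omega_0\ne0$, $y\notin\R\omega_0$ and $R_a(y)\ne0$ for all $a\in V$. These conditions exclude only the zeros of a nonzero polynomial. They are invariant under scaling, so we may assume $y=\omega_0+\mu\eta$, with $\mu>0$ and a unit vector $\eta\perp\omega_0$. Since $y\in G_A$,
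\begin{equation}\label{eq:eta2}
(a\cdot\omega_0,\,a\cdot\eta)\ne(b\cdot\omega_0,\,b\cdot\eta)\quad\mbox{for all distinct }a,b\in A.
\end{equation}
In particular, the curve \eqref{eq:curve} lies in $G_A$.

\smallskip
\noindent{\bf Step 2 (size of the vertex terms).} For $a\in V$, the rational function $z\mapsto R_a(\omega_0+\ii z\eta)$ is not zero, since it equals $R_a(y)$ at $z=-\ii\mu$. Hence it is $(\kappa_a+o(1))(1-z)^{m_a}$ as $z\to1$, for some $\kappa_a\ne0$ and some integer $m_a$. Take $z=\tau/s$. Since $s-\tau\to1$ as $\tau\to\infty$, we have $1-z=(1+o(1))/s$. By homogeneity,
$$R_a(\xi(\tau))=s^{-d}R_a\big(\omega_0+\ii\tfrac\tau s\eta\big)=(\kappa_a+o(1))\,s^{-d-m_a}.$$

\smallskip
\noindent{\bf Step 3 (no cancellation).} With $W_j$ as in \eqref{eq:sum} and $\widetilde W_a(\tau)=e^{s\,a\cdot\omega_0}s^{-d-m_a}$, Lemmas \ref{lem:orth} and \ref{lem:ball} now give
$$\sum_{j=1}^Nc_jW_j(\tau)\,e^{\ii\tau x_j\cdot\eta}+\sum_{a\in V}(\kappa_a+o(1))\,\widetilde W_a(\tau)\,e^{\ii\tau a\cdot\eta}=0.$$
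Give the $j$th ball the label $(x_j\cdot\omega_0,r_j,0)$, and the point $a\in V$ the label $(a\cdot\omega_0,0,-m_a)$. If one label precedes another lexicographically, then the ratio of the corresponding weights tends to $0$, by \eqref{eq:growth} and $\log s=o(\sqrt s)$. Two different terms with the same label are both balls or both vertices, because $r_j>0$. They have the same weight, and they belong to distinct points of $A$ with the same $\omega_0$-component. Their frequencies therefore differ, by \eqref{eq:eta2}. Lemma \ref{lem:cancel} forces $N=0$ and $V=\emptyset$.

It follows that the left-hand side of \eqref{eq:beta} vanishes on $G_A$, and by continuity on $\C^d$. Taking $\xi\in\ii\R^d$ shows that the Fourier transform of $\beta$ is zero. Hence $\alpha^1-\alpha^2=\beta=0$ almost everywhere.
\end{proof}

\begin{remark}
Both proofs depend on the term $2\,\xi\cdot\omega_0$ in \eqref{eq:orth}. On the cone $\xi\cdot\xi=0$, which corresponds to harmonic test functions, concentric balls of equal mass cannot be told apart, and neither can certain polygons \cite{PS}. On the curve \eqref{eq:curve}, the growth of $\xi\cdot\xi$ reveals the radii, and the variation of $\tau/s$ keeps the homogeneous functions $R_a$ from vanishing identically.
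\end{remark}

\subsection{Proof of Corollary \ref{cor:convex}}

Theorem \ref{thm:poly} gives $\alpha^1_{\rm c}\one_{D^1}=\alpha^2_{\rm c}\one_{D^2}$ almost everywhere. Since $D^1$ and $D^2$ have positive measure, the two constants are equal. If they are not zero, then $D^1$ and $D^2$ are open sets that differ by a null set, so they have the same closure. An open convex set is the interior of its closure, and thus $D^1=D^2$. \qed

\end{document}
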